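\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A linear bound for the syzygies of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$, embedded by $\omega_X\otimes A^m\otimes B$ with $A$ very ample and $B$ nef. For $p\geq 1$, we show that the secant variety $\Sigma(X)$ has property $N_{3,p}$ as soon as $m\geq n+2+p$. The coefficient of $n$ is optimal, and that of $p$ cannot be lowered below $1/3$.
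\end{abstract}

\maketitle

\section{Introduction}

Given a smooth complex projective variety $X\subseteq\PP^r$ of dimension $n$, write $\Sigma(X)$ for its secant variety, the closure of the union of the lines through two distinct points of $X$. We say that a subvariety of $\PP^r$ has property $N_{k,p}$ if it is projectively normal and the Koszul cohomology groups $K_{i,q}$ of its coordinate ring are zero for $i\leq p$ and $q\geq k$. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $p\geq 1$. Suppose that $X\subseteq \PP^r$ is embedded by the complete linear system of $L=\omega_X\otimes A^m\otimes B$, where $A$ is very ample and $B$ is nef. If
\[
m\geq n+2+p,
\]
then $\Sigma(X)$ has property $N_{3,p}$.
\end{theorem}

In particular, $\Sigma(X)$ is projectively normal and its ideal is generated by cubics when $m\geq n+3$. For $d\geq 2$, the secant variety of the $d$-th Veronese embedding of any projective space has property $N_{3,d-1}$.

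For curves, a sharp bound in terms of the degree was proved by Ein, Niu and Park \cite{ENP20}. In higher dimension, $\Sigma(X)$ is known to be normal \cite{Ull16}, Du Bois \cite{CS18} and projectively normal \cite{CP26} for $m\geq 2n+2$. Choi and Park \cite{CP26} also obtained generation by cubics for $m\geq 3n+2$. Property $N_{3,p}$ was established for sufficiently positive $L$ by Choi, Lacini, Park and Sheridan \cite{CLPS25}. The work closest to ours is that of Lacini \cite{Lac26}, who proved it for
\[
m\geq 2(2n+p)(n+1)+n^2.
\]
An earlier preprint of Vermeire \cite[Section 5]{Ver10} states the bound $m\geq 3n+p$ when $X\neq\PP^n$, $B$ is trivial and $\omega_X\otimes A$ is ample. It also states $N_{3,d-2n}$ for secant varieties of Veronese varieties, and $N_{3,3d-7}$ when $n=2$. We do not use these statements.

The hypothesis of Theorem \ref{main} exceeds by only one the bound $m\geq n+1+p$ under which Ein and Lazarsfeld \cite[Theorem 1]{EL93} proved property $N_{2,p}$ for $X$ itself. The next result limits how much further it can be lowered.

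\begin{proposition}\label{lower}
Let $X=\PP^n$ be embedded by $\OO(d)$, with $n\geq 2$ and $d\geq 4$. Then $K_{3d-4,4}(\Sigma(X))\neq 0$. Consequently, for $n\geq 2$ and $p\geq 8$, the conclusion of Theorem \ref{main} can fail for $m=n+1+\lfloor (p+4)/3\rfloor$.
\end{proposition}

Thus the coefficient of $n$ in Theorem \ref{main} is optimal, and the best coefficient of $p$ lies between $1/3$ and $1$. We have not determined it. For Veronese varieties, Vermeire \cite{Ver10} conjectured property $N_{3,3d-5}$, and Proposition \ref{lower} shows that this would be sharp.

As in \cite{CLPS25}, the problem reduces to a vanishing theorem for exterior powers of the syzygy bundle $M_{2,L}$ on $X^{[2]}$. From \cite{Lac26} we take the idea of pulling back to the blow up $Y$ of $X\times X$ along the diagonal, and filtering the restriction to the exceptional divisor $F$. In \cite{Lac26}, one subtracts a large multiple of $F$ and then replaces $\wedge^jM_{2,L}$ by $M_{2,L}^{\otimes j}$. Each tensor factor then costs a power of $A$ proportional to $n$.

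Here we split off one factor at a time, and keep the others in an exterior power. The factor that is split off is compared with the Koszul complex of the diagonal of $\PP H^0(X,A)$. This complex is not exact on $X\times X$, and its homology consists of exterior powers of the conormal bundle. Controlling such homology by vanishing theorems is the method of \cite{EL93}; for another use of the resolution of the diagonal, see \cite{BL25}. We encode the method in a class $\cP$ of complexes on $X$ which is closed under tensor product, so that the twist $\omega_X\otimes A^n$ is spent only once.

The main new steps are Proposition \ref{decomposition} and Lemma \ref{direct-image}. The first expresses the pullback of $M_{2,L}$ through objects of $\cP$ and explicit error terms on $F$. The second computes the direct images of these error terms. Together they show that each factor costs a single power of $A$.

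\section{Preliminaries}

We work over $\mathbb C$, and projective bundles parametrize quotients. Products of line bundles are often written by juxtaposition. Tensor products and pullbacks of complexes are derived. We call a sheaf or a complex \emph{acyclic} if its (hyper)cohomology groups $H^i$ vanish for all $i>0$.

\subsection{Hilbert scheme of two points}
We refer to \cite{CLPS25} for the following standard facts. Let $Y=X^{[1,2]}$ be the blow up of $X\times X$ along the diagonal $\Delta$. Denote by $x,y:Y\to X$ the projections, by $\iota:F\to Y$ the exceptional divisor, and by $\rho:Y\to X^{[2]}$ the double cover. We use the symbol $\boxtimes$ on $Y$ as well as on $X\times X$. There is a line bundle $\delta$ on $X^{[2]}$, whose square is the class of the branch divisor, such that
\begin{equation}\label{delta}
\rho_*\OO_Y=\OO_{X^{[2]}}\oplus\delta^{-1},\qquad \rho^*\delta=\OO_Y(F).
\end{equation}
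For a line bundle $L$ on $X$, let $T_{2,L}$ be the descent of $L\boxtimes L$ to $X^{[2]}$, and put
\[
E_{2,L}:=\rho_*x^*L,\qquad A_{2,L}:=T_{2,L}\otimes\delta^{-2}.
\]
Then $\det E_{2,L}=T_{2,L}\otimes \delta^{-1}$.

Set $W:=H^0(X,L)$. If $L$ is globally generated, let $M_L$ be the kernel of $W\otimes\OO_X\to L$. If $L$ is very ample, let $M_{2,L}$ be the kernel of the surjection $W\otimes \OO\to E_{2,L}$. Its pullback $\cM:=\rho^*M_{2,L}$ lies in an exact sequence
\begin{equation}\label{M2}
0\lra \cM\lra x^*M_L\lra y^*L(-F)\lra 0.
\end{equation}

\subsection{Secant varieties}
Let $L$ be very ample and write $E:=E_{2,L}$. The tautological linear system maps $\PP(E)$ onto $\Sigma(X)$. The universal family $Y\subseteq \PP(E)$ is a divisor of degree two over $X^{[2]}$. Its ideal is $\OO(-2)$ twisted by the kernel of $\Sym^2E\to E_{2,L^2}$, and a comparison of determinants shows that this kernel is $A_{2,L}$. For $q\geq 1$ we therefore have
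\begin{equation}\label{sym}
0\lra \Sym^{q-2}E\otimes A_{2,L}\lra \Sym^qE\lra E_{2,L^q}\lra 0.
\end{equation}

The following is a variant of the criteria in \cite{Ver10} and \cite{CLPS25}. We include a proof because we do not assume that $L$ separates $4$-schemes.

\begin{proposition}\label{criterion}
Let $L$ be a very ample line bundle for which $X\subseteq\PP(W)$ has property $N_{2,p}$. Suppose that
\[
\wedge^jM_{2,L}\otimes\Sym^\ell E\otimes A_{2,L}
\]
is acyclic for all $0\leq j\leq p+1$ and $\ell\geq 0$. Then $\Sigma(X)$ has property $N_{3,p}$.
\end{proposition}
\begin{proof}
Put $\mathsf S:=\Sym W$ and $\mathsf R:=\bigoplus_qH^0(\Sym^qE)$. The ring $\mathsf R$ is the section ring of a globally generated line bundle on the smooth variety $\PP(E)$. Hence it is a normal domain, finite over $\mathsf S$. The kernel of $\mathsf S\to\mathsf R$ is the ideal of $\Sigma(X)$. By \eqref{sym} there is an exact sequence of $\mathsf S$-modules
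\[
0\lra \mathsf I\lra\mathsf R\lra \mathsf S/I_X\lra 0,\qquad \mathsf I_q=H^0(\Sym^{q-2}E\otimes A_{2,L}).
\]
For $t\geq 0$, consider the resolution
\begin{equation}\label{right}
0\lra\wedge^tM_{2,L}\lra \wedge^tW\otimes\OO\lra\wedge^{t-1}W\otimes E\lra\cdots\lra\Sym^tE\lra0.
\end{equation}
Together with the hypothesis for $j=0$, it gives
\[
K_{i,q}(\mathsf I)=H^{q-2}(\wedge^{i+q-2}M_{2,L}\otimes A_{2,L}).
\]
Let $i\leq p$ and $q\geq 3$. The bundle on the right is a summand of $\wedge^{i+1}M_{2,L}\otimes\wedge^{q-3}M_{2,L}\otimes A_{2,L}$. By \eqref{right}, the latter has a right resolution of length $q-3$ by acyclic bundles. Thus $K_{i,q}(\mathsf I)=0$, and so $K_{i,q}(\mathsf R)=0$.

It remains to show that $\mathsf S\to \mathsf R$ is onto. By the case $i=0$, it is enough to check this in degrees at most $2$. In degrees $0$ and $1$ we have $\mathsf I_q=0$. The space $\mathsf I_2=H^0(A_{2,L})$ consists of the symmetric sections of $L\boxtimes L$ that vanish on $\Delta$, so it is isomorphic to $(I_X)_2$. Hence $\dim\mathsf R_2=\dim \mathsf S_2$. Finally, $\mathsf S_2\to\mathsf R_2$ is injective, because a quadric containing $\Sigma(X)$ is singular along the non-degenerate variety $X$.
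\end{proof}

\subsection{Syzygy bundle and normal bundle}\label{notation}
From now on $A$ is very ample, $B$ is nef, and
\[
V:=H^0(X,A),\qquad D:=\omega_XA^{n+1},\qquad L:=DA^dB\quad (d\geq 0).
\]
In the notation of Theorem \ref{main}, $d=m-n-1$. By Kodaira vanishing, $L$ is acyclic and $0$-regular with respect to $A$. So it is globally generated, and it is very ample if $d\geq1$.

Put $M:=M_A$, $\Theta:=\Omega^1_X\otimes A$ and $C:=N^\vee_{X/\PP(V)}\otimes A$. The conormal sequence reads
\[
0\lra C\lra M\lra\Theta\lra 0.
\]
The jet bundle $J:=(V\otimes\OO_X)/C$ is globally generated, of rank $n+1$ and determinant $D$. In particular $D$ is nef. For $d\geq 1$, the analogue of $C$ for the embedding by $L$ is
\[
C_L:=N^\vee_{X/\PP(W)}\otimes L=R\pr_{2*}(\pr_1^*L\otimes\cI_\Delta^2).
\]

We identify $\pi:F\to X$ with $\PP(\Theta)$, and we often omit $\pi^*$. The tautological quotient is $H:=A\otimes\OO_F(-F)$. Set
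\[
K:=\ker(M\to H),\qquad U:=\ker(\Theta\to H)=K/C.
\]
By \eqref{M2}, the bundle $\cM|_F$ is the analogue of $K$ for the embedding by $L$. As in \cite{Lac26}, we obtain
\begin{equation}\label{MF}
0\lra C_L\lra \cM|_F\lra U\otimes LA^{-1}\lra 0.
\end{equation}

We will use the following cases of Bott's theorem \cite[Chapter 4]{Wey03}. Let $f:\PP(\mathcal E)\to Z$ be a projective bundle, let $\mathcal U:=\ker(f^*\mathcal E\to\OO(1))$, let $\lambda$ be a partition, and let $a\geq0$. Then
\begin{equation}\label{bott}
Rf_*(S_\lambda\mathcal U\otimes\OO(a))=
\begin{cases}S_{(a,\lambda)}\mathcal E&\text{if }a\geq\lambda_1,\\ 0&\text{if }a=\lambda_1-1.\end{cases}
\end{equation}

\subsection{Complexes}
Consider a collection of objects in the bounded derived category of a smooth projective variety. We say that an object is \emph{built from} them if it can be obtained from them by finitely many extensions, direct summands and shifts $[1]$. Negative shifts are not allowed. Exact functors preserve this relation, and an object built from acyclic objects is acyclic.

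\begin{lemma}\label{complexes}
Let $Z$ be a smooth projective variety.
\begin{enumerate}
\item Let $\cdots\to G_1\to G_0$ be a bounded complex of coherent sheaves on $Z$, with homology sheaves $\cH_i$. Then the image of $G_1\to G_0$ is built from $G_i[i-1]$ and $\cH_i[i]$, for $i\geq1$.
\item Let $\mathcal E\to\OO_Z$ be a map from a vector bundle, whose image is the ideal $\cI$ of a smooth subvariety $Z'$. Then restriction of cycles to $Z'$ identifies the $i$-th homology of its Koszul complex with $\wedge^i\ker(\mathcal E|_{Z'}\to\cI/\cI^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $B_i\subseteq G_i$ be the sheaf of boundaries. Then $B_{i-1}$ is built from $G_i$, $\cH_i[1]$ and $B_i[1]$, and we iterate. For (2), write locally $\mathcal E=\mathcal E'\oplus\mathcal E''$, where the map is given by a regular sequence on $\mathcal E'$ and is zero on $\mathcal E''$.
\end{proof}

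Evaluation of sections gives a map $A^{-1}\boxtimes M\to\OO_{X\times X}$ with image $\cI_\Delta$. Let $\KK$ be its Koszul complex. By Lemma \ref{complexes}(2),
\begin{equation}\label{koszul}
\KK_i=A^{-i}\boxtimes\wedge^iM,\qquad \cH_i(\KK)=\Delta_*(\wedge^iC\otimes A^{-i}).
\end{equation}

\section{Vanishing}

This section contains the vanishing statements that we need on $X$ itself.

\subsection{A class of complexes}
Let $\cP$ be the class of complexes on $X$ that are built from objects of the form
\begin{equation}\label{generators}
N\otimes A^{-s}\otimes\bigotimes_{i=1}^k(\wedge^{a_i}C\otimes D)\,[s],
\end{equation}
where $N$ is a nef line bundle, $k\geq 0$, $a_i\geq 0$ and $s\geq a_1+\cdots+a_k$. A tensor product of two such objects has the same form, so $\cP$ is closed under tensor product. In particular, if a vector bundle lies in $\cP$, then so do its exterior powers.

\begin{lemma}\label{acyclic}
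If $P\in\cP$, then $\omega_XA^n\otimes P$ is acyclic.
\end{lemma}
\begin{proof}
We may assume that $P$ is of the form \eqref{generators}. If $s\geq n$, the claim holds because $\dim X=n$. Otherwise $N':=NA^{n-s}$ is ample. The resolution
\[
0\lra\wedge^aC\lra\wedge^aV\otimes\OO_X\lra\wedge^{a-1}V\otimes J\lra\cdots\lra\Sym^aJ\lra0
\]
shows that $\wedge^aC[a]$ is built from symmetric powers of $J$. So it suffices to prove that
\[
\omega_X\otimes N'\otimes\bigotimes_{i=1}^k(\Sym^{b_i}J\otimes\det J)
\]
is acyclic for all $b_i\geq 0$. Let $Z\subseteq X\times\PP(V)^k$ be the fiber product of $k$ copies of $\PP(J)$ over $X$. The bundle above is the derived direct image of $\omega_Z\otimes N'\otimes\OO(b_1+n+1,\dots,b_k+n+1)$. This line bundle is acyclic by Kodaira vanishing.
\end{proof}

Let $\Fil^s$ denote the ideal generated by $\wedge^sC$ in the exterior algebra of $M$, or in that of $K$. For $l\geq0$ and $w\geq1$, set
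\[
\Lambda_{l,w}:=\wedge^{l+w}M/\Fil^{l+1}.
\]

\begin{lemma}\label{Lambda}
The following objects belong to $\cP$:
\begin{enumerate}
\item $\wedge^iM\otimes A$, for $i\geq0$;
\item $\Lambda_{l,w}\otimes D^wA^{1-l}[l]$, for $l\geq 0$ and $w\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle in (1) has a left Koszul resolution whose $h$-th term is $\wedge^{i+1+h}V\otimes A^{-h}$, and $A^{-h}[h]\in\cP$.

For (2), regard $C$ first as a vector space, and consider the ideal $\wedge^{\geq l+1}C$ of its exterior algebra. The Tor groups of this ideal with the residue field are computed by the Cartan complex, whose differentials are
\[
\Sym^hC\otimes\wedge^aC\lra\Sym^{h-1}C\otimes\wedge^{a+1}C\qquad(a\geq l+1).
\]
This is a truncation of an exact Koszul complex. Hence $\operatorname{Tor}_h$ is a $\operatorname{GL}(C)$-subrepresentation $Z_h$ of $\Sym^hC\otimes\wedge^{l+1}C$, and so it is a summand of $C^{\otimes h}\otimes\wedge^{l+1}C$.

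The equivariant minimal free resolution of the ideal has terms $Z_h\otimes\wedge^\bullet C$. By equivariance it makes sense for the vector bundle $C$. Since $\wedge^\bullet M$ is locally free over $\wedge^\bullet C$, extension of scalars gives a left resolution of $\Fil^{l+1}\wedge^{l+w}M$ with terms $Z_h\otimes\wedge^{w-1-h}M$, for $0\leq h\leq w-1$.

Therefore the object in (2) is built from $(\wedge^{l+w}M\otimes A)\otimes D^wA^{-l}[l]$ and from the objects
\[
\Big(C^{\otimes h}\otimes\wedge^{l+1}C\otimes D^{h+1}A^{-(l+1+h)}[l+1+h]\Big)\otimes\big(\wedge^{w-1-h}M\otimes A\big)\otimes A^{h+1}D^{w-1-h}.
\]
All of these lie in $\cP$.
\end{proof}

For $i\geq1$, define
\[
\mathbf M_i:=R\pr_{2*}\big(\pr_1^*(LA^{-i})\otimes\cI_\Delta\big)[i-1].
\]

\begin{lemma}\label{syzygy}
If $d\geq0$, then $M_L\otimes A\in\cP$. If $d\geq1$, then $\mathbf M_i\otimes A\in\cP$ for all $i\geq 1$, and $C_L\otimes A^2\in\cP$.
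\end{lemma}
\begin{proof}
For $i\geq1$, the complex of vector spaces $\Gamma_i:=R\Gamma(X,LA^{-i})[i-1]$ has no cohomology in positive degrees. This follows from Kodaira vanishing if $i\leq n$, and from the dimension if $i>n$. Now $M_L=R\pr_{2*}(\pr_1^*L\otimes\cI_\Delta)$. By Lemma \ref{complexes}(1) and \eqref{koszul}, $M_L\otimes A$ is built from
\[
\Gamma_i\otimes\wedge^iM\otimes A\qquad\text{and}\qquad \wedge^iC\otimes DA^{-i}[i]\otimes A^{d+1}B\qquad(i\geq1).
\]
These lie in $\cP$.

Let $d\geq1$. Then $\mathbf M_1=M_{LA^{-1}}$ is covered by the first assertion. For $i\geq2$, the triangle
\[
LA^{-i}[i-2]\lra\mathbf M_i\lra\Gamma_i\otimes\OO_X
\]
shows that $\mathbf M_i\otimes A$ is built from $A$ and $DA^{d-1}B\otimes A^{2-i}[i-2]$. So it lies in $\cP$.

Finally, $\cI_\Delta^2$ is the image of $\KK_1\otimes\cI_\Delta\to\cI_\Delta$. The complex $\KK|_\Delta$ has zero differential, and $\cH_i(\KK)\to\cH_i(\KK|_\Delta)$ is induced by the inclusion $C\subseteq M$. The long exact homology sequence gives
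\[
\cH_i(\KK\otimes\cI_\Delta)=\Delta_*(\Lambda_{i,1}\otimes A^{-i-1}).
\]
By Lemma \ref{complexes}(1), $C_L\otimes A^2$ is built from $(\mathbf M_i\otimes A)\otimes(\wedge^iM\otimes A)$ and $\Lambda_{i,1}\otimes LA^{1-i}[i]$, for $i\geq 1$. These lie in $\cP$ by Lemma \ref{Lambda}.
\end{proof}

\subsection{Exterior powers of the conormal bundle}
We will use a theorem of Fujita \cite[Theorem 1]{Fuj87}: the line bundle $DA^{-1}=\omega_XA^n$ is nef unless $(X,A)=(\PP^n,\OO(1))$. Projective space needs a separate argument in one borderline case. The gain is similar in spirit to the improvement from $N_{2,d}$ to $N_{2,d+1}$ for Veronese varieties in \cite{BCR11}.

\begin{lemma}\label{veronese}
Let $X=\PP(V)$, $A=\OO(1)$ and $L=\OO(d)$, with $d\geq2$. If $t\geq d$, then $\wedge^tC_L\otimes A^{2t-2}$ is acyclic.
\end{lemma}
\begin{proof}
Here $F=\PP(M)$, and $Q:=(V\otimes\OO_F)/K$ has rank two. The Koszul complex $\mathbb F$ on $F$, with terms $\mathbb F_i=\wedge^iK\otimes\Sym^{d-2-i}V$, resolves $\Sym^{d-2}Q$.

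The fiber of $C_L$ at a point is the degree $d$ part of the square of the ideal of that point. The Buchsbaum--Eisenbud resolution of the square of a complete intersection ideal \cite{BE75} therefore gives a resolution $\mathbb G$ of $C_L$ with terms
\[
\mathbb G_i=S_{(2,1^i)}M\otimes\Sym^{d-2-i}V,\qquad S_{(2,1^i)}M=\ker(\Sym^2M\otimes\wedge^iM\to\Sym^3M\otimes\wedge^{i-1}M).
\]
Its differential is induced by the Koszul differential of $\wedge^\bullet M\otimes\Sym V$.

The sequence $0\to K\to\pi^*M\to H\to0$ filters each $\pi^*S_\lambda M$ by the degree in $H$. The largest degree that occurs is $\lambda_1$, and the corresponding quotient is $H^{\lambda_1}\otimes S_{(\lambda_2,\lambda_3,\dots)}K$. For $S_{(2,1^i)}M$, the projection onto this quotient $H^2\otimes\wedge^iK$ is induced by $\Sym^2M\to H^2$. It thus commutes with the differentials, and defines a surjection of complexes $\pi^*\mathbb G\to H^2\otimes\mathbb F$. Taking the alternating part of the $t$-th tensor power, we get
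\[
\pi^*{\wedge^t}\mathbb G\lra H^{2t}\otimes\wedge^t\mathbb F.
\]

The terms of $\wedge^t\mathbb G$ are sums of bundles $S_\lambda M$ with $\lambda_1\leq2t$. On each term, the last map is the projection onto the quotient of degree $2t$ in $H$. By \eqref{bott}, the terms of the target have no higher direct images, and the adjoint map
\[
\wedge^t\mathbb G\lra\pi_*(H^{2t}\otimes\wedge^t\mathbb F)
\]
is the projection onto the summands with $\lambda_1=2t$.

Since $\Sym^{d-2}Q$ has rank $d-1<t$, the complex $\wedge^t\mathbb F$ is exact. Hence the target of the adjoint map is exact too. Its kernel is therefore a left resolution of $\wedge^tC_L$ by sums of bundles $S_\lambda M$ with $\lambda_1\leq2t-1$. For these, $S_\lambda M\otimes A^{2t-2}$ is acyclic by \eqref{bott}.
\end{proof}

\begin{theorem}\label{conormal}
Let $d\geq2$, $c\geq2$ and $0\leq t\leq d+1$. Then $\wedge^tM_L\otimes L^c$ and $\wedge^tC_L\otimes L^c$ are acyclic.
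\end{theorem}
\begin{proof}
We have $L^c=\omega_XA^n\otimes A^{cd+1}D^{c-1}B^c$. Since $t\leq cd+1$, Lemmas \ref{acyclic} and \ref{syzygy} give the first assertion. They give the second whenever $A^{cd+1-2t}D^{c-1}B^c$ is nef. The exponent of $A$ is non-negative unless $c=2$ and $t=d+1$. In that case the line bundle is $DA^{-1}B^2$, which is nef unless $(X,A,B)=(\PP^n,\OO(1),\OO)$. This last case is Lemma \ref{veronese}.
\end{proof}

\section{Filtrations}

We now pass to $Y$. The goal of this section is the vanishing statement in Theorem \ref{vanishing}.

\subsection{Direct images from the exceptional divisor}
Contraction with $M\to H$, followed by comultiplication and by the projection $K\to U$ on the second factor, defines a map
\begin{equation}\label{contraction}
\pi^*{\wedge^{l+u+1}}M\lra\wedge^{l+u}K\otimes H\lra\wedge^lK\otimes\wedge^uU\otimes H.
\end{equation}

\begin{lemma}\label{direct-image}
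For $0\leq s\leq l$ and $u\geq0$, the map \eqref{contraction} induces an isomorphism
\[
\wedge^{l+u+1}M/\Fil^{s+1}\;\cong\; R\pi_*\big((\wedge^lK/\Fil^{s+1})\otimes\wedge^uU\otimes H\big).
\]
\end{lemma}
\begin{proof}
Since $C$ maps to zero in both $H$ and $U$, the map \eqref{contraction} respects the filtrations. Fix $a\leq s$ and put $k:=l-a$. On the $a$-th graded pieces the map is, up to sign, the tensor product of $\wedge^aC$ with
\[
\pi^*{\wedge^{k+u+1}}\Theta\lra\wedge^{k+u}U\otimes H\lra\wedge^kU\otimes\wedge^uU\otimes H.
\]
By \eqref{bott}, the first arrow becomes an isomorphism after applying $R\pi_*$. By Pieri's rule, the second arrow is a split injection whose cokernel is a sum of bundles $S_\lambda U\otimes H$ with $\lambda_1=2$. These are killed by $R\pi_*$, again by \eqref{bott}.
\end{proof}

\begin{lemma}\label{Psi}
For $l,u\geq0$ and $e\geq1$, we have
\[
\Psi_{l,e}:=R\pi_*(\wedge^lK\otimes\wedge^uU\otimes H^e)\otimes D^{u+1}A^{e-l}[l]\in\cP.
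\]
\end{lemma}
\begin{proof}
Fix $u$ and use induction on $e$. By Lemma \ref{direct-image}, $\Psi_{l,1}=\Lambda_{l,u+1}\otimes D^{u+1}A^{1-l}[l]$, which lies in $\cP$ by Lemma \ref{Lambda}. For $e\geq2$, the sequence
\[
0\lra\wedge^{l+1}K\lra\wedge^{l+1}M\lra\wedge^lK\otimes H\lra0
\]
shows that $\Psi_{l,e}$ is built from $(\wedge^{l+1}M\otimes A)\otimes A^{-l}[l]\otimes\Psi_{0,e-1}$ and $A^2\otimes\Psi_{l+1,e-1}$.
\end{proof}

\subsection{Decomposing the syzygy bundle}
Set $T:=A\boxtimes A$ on $Y$. On $F$, define
\[
\mathcal K_l:=\wedge^lK\otimes A^{2-l}[l]\quad(l\geq1),\qquad
\mathcal Q_i:=(\wedge^{i+1}K/{\wedge^{i+1}}C)\otimes LA^{1-i}[i]\quad(i\geq0).
\]

\begin{proposition}\label{decomposition}
Let $d\geq1$, and let $P_1,P_2$ range over $\cP$.
\begin{enumerate}
\item $T(-F)$ is built from the objects $P_1\boxtimes P_2$ and $\iota_*\mathcal K_l$.
\item $\cM\otimes T$ is built from the objects $P_1\boxtimes P_2$, $(P_1\boxtimes P_2)\otimes T(-F)$ and $\iota_*\mathcal Q_i$.
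\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\KK':=(x,y)^*\KK$. The image of $\KK'_1\to\OO_Y$ is $\OO_Y(-F)$, and Lemma \ref{complexes}(2) gives
\[
\cH_l(\KK')=\iota_*(\wedge^lK\otimes A^{-l}).
\]
Moreover, $T\otimes\KK'_l[l-1]=A^{1-l}[l-1]\boxtimes(\wedge^lM\otimes A)$. Now apply Lemma \ref{complexes}(1).

(2) Let $Y_x,Y_y\subseteq X\times Y$ be the graphs of $x$ and $y$, with ideals $\cI_x$ and $\cI_y$. Both graphs are copies of $Y$, and they meet along $F$. Their union is the pullback of the universal family, so
\[
\cM=R\pr_{Y*}\big(\pr_X^*L\otimes(\cI_x\cap\cI_y)\big).
\]
Let $\KK'':=(\mathrm{id}\times y)^*\KK$. Its restriction to $Y_x$ is $\KK'$, so we have an exact sequence of complexes
\[
0\lra\KK''\otimes\cI_x\lra\KK''\lra\KK'\lra0.
\]
By Lemma \ref{complexes}(2), $\cH_i(\KK'')$ is the bundle $y^*(\wedge^iC\otimes A^{-i})$ on $Y_y$. The map $\cH_i(\KK'')\to\cH_i(\KK')$ is restriction to $F$, followed by the inclusion induced by $C\subseteq K$. The long exact sequence therefore yields, for $i\geq0$,
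\begin{equation}\label{tor}
0\lra(\wedge^{i+1}K/{\wedge^{i+1}}C)\otimes A^{-i-1}\lra\cH_i(\KK''\otimes\cI_x)\lra y^*(\wedge^iC\otimes A^{-i})(-F)\lra0.
\end{equation}
Here the left term is supported on $F$ and the right term on $Y_y$.

The image of $\KK_1''\otimes\cI_x\to\cI_x$ is $\cI_x\cI_y$. For $i=0$, the left term of \eqref{tor} is $(\cI_x\cap\cI_y)/\cI_x\cI_y$. By Lemma \ref{complexes}(1), $\cI_x\cap\cI_y$ is thus built from:
\begin{itemize}
\item the objects $\KK''_i\otimes\cI_x[i-1]$, for $i\geq1$;
\item the right terms of \eqref{tor} shifted by $[i]$, for $i\geq1$;
\item the left terms of \eqref{tor} shifted by $[i]$, for $i\geq0$.
\end{itemize}
Apply the functor $T\otimes R\pr_{Y*}(\pr_X^*L\otimes-)$. Using base change along $x$ for the first family, we obtain respectively
\[
(\mathbf M_i\otimes A)\boxtimes(\wedge^iM\otimes A),\qquad y^*(\wedge^iC\otimes LA^{-i}[i])\otimes T(-F),\qquad\iota_*\mathcal Q_i.
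\]
These have the required form by \eqref{generators} and Lemmas \ref{Lambda} and \ref{syzygy}.
\end{proof}

\subsection{Vanishing on the nested Hilbert scheme}

\begin{theorem}\label{vanishing}
Let $d\geq1$, $j\geq0$ and $e\geq1$. For all $P_1,P_2\in\cP$, the complex
\[
\cV_{j,e}:=\wedge^j\cM\otimes\big((\omega_XA^{n+j+e}\otimes P_1)\boxtimes(\omega_XA^{n+j+e}\otimes P_2)\big)(-eF)
\]
on $Y$ is acyclic.
\end{theorem}
\begin{proof}
Denote by $(*_{j,e})$ the assertion for given $j,e$ and all $P_1,P_2$. Note that
\[
\cV_{j,e}=\wedge^j(\cM\otimes T)\otimes T(-F)^{\otimes e}\otimes\big((\omega_XA^n\otimes P_1)\boxtimes(\omega_XA^n\otimes P_2)\big).
\]

\emph{Step 1: the complexes $\cV_{j,e}\otimes\iota_*\mathcal K_l$ and $\cV_{j,1}\otimes\iota_*\mathcal Q_i$ are acyclic.}
By \eqref{MF}, the restriction of $\wedge^j(\cM\otimes T)$ to $F$ has a filtration with quotients
\[
\wedge^{j-u}(C_L\otimes A^2)\otimes\wedge^uU\otimes D^u(A^{d+1}B)^u\qquad(0\leq u\leq j).
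\]
The first factor lies in $\cP$ by Lemma \ref{syzygy}. We also have $T(-F)|_F=HA$ and $\omega_XA^n=DA^{-1}$. Hence $\iota^*\cV_{j,e}$ is built from objects
\[
\wedge^uU\otimes H^e\otimes D^{u+1}A^{e-1}\otimes\omega_XA^n\otimes P,\qquad P\in\cP.
\]
If we tensor such an object with $\mathcal K_l$ and apply $R\pi_*$, we get
\[
\omega_XA^n\otimes P\otimes A\otimes\Psi_{l,e}.
\]
If $e=1$ and we use $\mathcal Q_i$ instead, then Lemma \ref{direct-image} with $l=i+1$ and $s=i$ gives
\[
\omega_XA^n\otimes P\otimes A^dB\otimes\big(\Lambda_{i,u+2}\otimes D^{u+2}A^{1-i}[i]\big).
\]
Both are acyclic by Lemmas \ref{acyclic}, \ref{Lambda} and \ref{Psi}. The claim follows from the projection formula.

\emph{Step 2: $(*_{0,1})$ holds.}
The derived direct image of $\cV_{0,1}$ on $X\times X$ is $\big((D\otimes P_1)\boxtimes(D\otimes P_2)\big)\otimes\cI_\Delta$. By Lemma \ref{complexes}(1) and \eqref{koszul}, it is built from
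\[
\big(\omega_XA^n\otimes P_1\otimes A^{1-i}[i-1]\big)\boxtimes\big(\omega_XA^n\otimes P_2\otimes\wedge^iM\otimes A\big)
\]
and
\[
\Delta_*\big(\omega_XA^n\otimes A\otimes P_1\otimes P_2\otimes\wedge^iC\otimes DA^{-i}[i]\big),
\]
for $i\geq1$. These are acyclic by Lemma \ref{acyclic} and the K\"unneth formula.

\emph{Step 3: induction.}
We have $\cV_{j,e+1}=\cV_{j,e}\otimes T(-F)$. By Proposition \ref{decomposition}(1) and Step 1, $(*_{j,e})$ implies $(*_{j,e+1})$. Next, $\cV_{j+1,1}$ is a summand of $\cV_{j,1}\otimes\cM\otimes T$. By Proposition \ref{decomposition}(2) and Step 1, $(*_{j,1})$ and $(*_{j,2})$ together imply $(*_{j+1,1})$. Starting from Step 2, we reach every pair $(j,e)$.
\end{proof}

\section{Syzygies}

We can now prove the two results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis says that $d\geq p+1\geq2$. If $(X,A)=(\PP^n,\OO(1))$, we absorb $B$ into $A^d$. If in that case $d=2$, then $p=1$ and $\Sigma(X)$ is the variety of symmetric matrices of rank at most two. This variety is projectively normal, and its ideal is generated by the $3\times3$ minors \cite[Section 6.3]{Wey03}. By Fujita's theorem, we may therefore assume that
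\begin{equation}\label{alternative}
d\geq3\quad\text{or}\quad DA^{-1}\text{ is nef}.
\end{equation}

By \cite[Theorem 1]{EL93}, $X$ has property $N_{2,p}$. We check the remaining hypothesis of Proposition \ref{criterion} for every $0\leq j\leq d$. By \eqref{sym}, the bundle $\Sym^\ell E\otimes A_{2,L}$ has a filtration whose quotients are of the form $A_{2,L}^b$ or $E_{2,L^c}\otimes A_{2,L}^b$, with $b,c\geq1$. Put
\[
\mathcal F(b,c,e):=\wedge^j\cM\otimes(L^{b+c}\boxtimes L^b)(-eF).
\]
By \eqref{delta}, $\wedge^jM_{2,L}\otimes A_{2,L}^b$ is a summand of $\rho_*\mathcal F(b,0,2b-1)$. Moreover,
\[
\wedge^jM_{2,L}\otimes E_{2,L^c}\otimes A_{2,L}^b=\rho_*\mathcal F(b,c,2b).
\]
Since $\rho$ is finite, it suffices to prove that $\mathcal F(b,c,e)$ is acyclic in the three cases below.

Observe that $L^b=\omega_XA^{n+bd+1}D^{b-1}B^b$. Apply Theorem \ref{vanishing} with $P_1$ and $P_2$ nef line bundles. For $b,e\geq1$ and $c\geq0$, it shows that $\mathcal F(b,c,e)$ is acyclic provided that
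\begin{equation}\label{numerical}
A^{bd+1-j-e}D^{b-1}\ \text{ is nef}.
\end{equation}

\emph{Case 1: $e=2b-1$, with $b\geq1$ and $c\geq0$.} The exponent of $A$ in \eqref{numerical} is at least $(b-1)(d-2)$, which is non-negative.

\emph{Case 2: $e=2b$, with $b\geq2$ and $c\geq1$.} The exponent is at least $(b-1)(d-2)-1$. Since $b\geq 2$, either alternative in \eqref{alternative} gives \eqref{numerical}.

\emph{Case 3: $e=2$, with $b=1$ and $c\geq1$.} Put $\mathcal F:=\mathcal F(1,c,1)$, which is acyclic by Case 1. We must show that $\mathcal F(-F)$ is acyclic. Contraction with the surjection in \eqref{M2} gives a map
\[
x^*(\wedge^{j+1}M_L\otimes L^{c+1})\lra\mathcal F.
\]
Apply Lemma \ref{direct-image} to the very ample line bundle $L$ in place of $A$, with $u=0$ and $s=l=j$. It shows that the restriction of this map to $F$ induces an isomorphism
\[
(\wedge^{j+1}M_L/{\wedge^{j+1}}C_L)\otimes L^{c+1}\cong R\pi_*(\mathcal F|_F).
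\]
By Theorem \ref{conormal}, $\mathcal F|_F$ is therefore acyclic, and the composite
\[
H^0(X,\wedge^{j+1}M_L\otimes L^{c+1})\lra H^0(Y,\mathcal F)\lra H^0(F,\mathcal F|_F)
\]
is surjective. The sequence $0\to\mathcal F(-F)\to\mathcal F\to\mathcal F|_F\to0$ now shows that $\mathcal F(-F)$ is acyclic.
\end{proof}

For the lower bound, we adapt the duality argument that Ottaviani and Paoletti \cite{OP01} used for the Veronese variety itself.

\begin{proof}[Proof of Proposition \ref{lower}]
The coordinate ring of $\Sigma(X)$ is the image of the map
\[
\Sym(\Sym^dV)\lra\Sym V\otimes\Sym V
\]
that sends $f\in\Sym^dV$ to $f\otimes1+1\otimes f$. This description is functorial in $V$. Hence the Koszul cohomology for $n=2$ is a direct summand of that for larger $n$, and we may assume $n=2$.

Put $L':=\OO(d-3)$ and $g:=h^0(L')$. Then $h^0(L)=g+3d$, so the fivefold $\Sigma(X)$ has codimension $g+3d-6$. By \cite[Theorem 1.1]{CP26}, which applies because $m=d+3\geq 2n+2$, it is arithmetically Cohen--Macaulay and has rational singularities. The map $\PP(E)\to\Sigma(X)$ is a resolution \cite{Ull16}. Since $\omega_{X^{[2]}}=T_{2,\omega_X}$, the canonical bundle of $\PP(E)$ is $\OO(-2)$ twisted by $\det E_{2,L'}$. The canonical module of $\Sigma(X)$ is thus
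\[
\Omega=\bigoplus_{q\geq2}H^0(X^{[2]},\Sym^{q-2}E\otimes\det E_{2,L'}).
\]
Duality and \eqref{right} give
\[
K_{3d-4,4}(\Sigma(X))^\vee\cong K_{g-2,2}(\Omega)=H^0(X^{[2]},\wedge^{g-2}M_{2,L}\otimes\det E_{2,L'}).
\]
As $d\geq4$, the line bundle $L'$ is very ample. So $M_{2,L'}$ is a vector bundle of rank $g-2$ with determinant $(\det E_{2,L'})^{-1}$. Multiplication by a non-zero cubic form gives an injection of sheaves $M_{2,L'}\to M_{2,L}$. Its $(g-2)$-th exterior power is a non-zero element of the last group.

The second assertion follows by taking $d=\lfloor(p+4)/3\rfloor$, for which $d\geq4$ and $3d-4\leq p$.
\end{proof}

\end{document}
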